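\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{problem}[definition]{Problem}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}

\begin{document}

\title{\bf Characterizing the bilinear forms graph\\ by means of a local basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a distance-regular graph with the intersection array of the bilinear forms graph $H_q(D,e)$, where $e\geq D\geq 3$. Metsch proved that $\Gamma\cong H_q(D,e)$ if $q\geq 3$ and $e\geq D+3$, or $q=2$ and $e\geq D+4$. Gavrilyuk and Koolen proved the same for $q=2$ and $e=D$. We prove that $\Gamma\cong H_q(D,e)$ in the square case $e=D$ for all $q$ and $D$, with the one possible exception $q=D=3$. For every $D\geq 3$ we also settle the case $q\geq 3$, $e=D+2$ and the case $q=2$, $e=D+3$. Thus for $q\geq 4$ only the case $e=D+1$ stays open. Following Terwilliger and Williford, we use the neighbors of one vertex as a basis for an eigenspace of $\Gamma$. We recover the geometry of $\Gamma$ from the coordinates of the other vertices in this basis.
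\end{abstract}

\section{Introduction}

For a prime power $q$ and integers $e\geq D\geq 3$, the bilinear forms graph $H_q(D,e)$ has as vertices the $D\times e$ matrices over ${\rm GF}(q)$, with $x,y$ adjacent when $x-y$ has rank one. The program of Bannai and Ito \cite{BI} asks whether this distance-regular graph is determined by its intersection array; see also \cite{DKT}. The question has the following history.
In \cite{Huang}, Huang gave a positive answer for $e\geq 2D$ and $q\geq 4$ under an extra hypothesis.
In \cite{Cuypers}, Cuypers treated $e\geq 2D+2$ for all $q$.
In \cite{Metsch}, Metsch treated $e\geq D+3$ for $q\geq 3$, and $e\geq D+4$ for $q=2$.
In \cite{GK19}, Gavrilyuk and Koolen treated $e=D$ for $q=2$.
In \cite{LK1}, Lv and Koolen extended the method of Metsch to more general classical parameters.
In \cite{GV}, Gavrilyuk and Vidali suggested that every graph with classical parameters $(D,2,1,\beta)$ is a bilinear forms graph; they record that this is known for $\beta=2^D-1$ and for $\beta\geq 2^{D+4}-1$.
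\medskip

\noindent Our approach comes from the work \cite{TW} of Terwilliger and Williford on the balanced set condition. Consider $H_q(D,e)$ with $e>D$ and $q\neq 2$, and project its vertices to the eigenspace for the second largest eigenvalue. By \cite[Lemma~5.2]{TW} the neighbors of a vertex $x$ give a basis for this eigenspace. By \cite[Lemma~7.4]{TW} a vertex at distance $2,\ldots,D-1$ from $x$ is a combination of $x$ and two sums of basis vectors. We show that both facts can be derived in an unknown graph from its local structure, and we use them to identify the graph. We obtain the following results; the terms are defined in Section 3.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a distance-regular graph with classical parameters $(D,q,q-1,m-1)$, where $D\geq 3$, $q\geq 2$, and $m\geq q^D$. Assume one of the following:
\begin{enumerate}
\item[\rm (i)] $m=q^D$ and $(q,D)\neq(3,3)$;
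\item[\rm (ii)] $q\geq 3$ and $m\geq q^{D+2}$, or $q=2$ and $m\geq 2^{D+3}$;
\item[\rm (iii)] $\Gamma$ is geometric.
\end{enumerate}
Then $q$ is a prime power, $m=q^e$ for an integer $e$, and $\Gamma\cong H_q(D,e)$.
\end{theorem}

\begin{corollary}\label{cor:main}
For $e\geq D\geq 3$ the graph $H_q(D,e)$ is determined by its intersection array, except possibly when
\[
e=D+1,\qquad\text{or}\qquad q=2,\ e=D+2,\qquad\text{or}\qquad q=D=e=3.
\]
\end{corollary}

\noindent The case $q=2$ of Theorem \ref{thm:main}(i) is the result of \cite{GK19}, which we quote. We do not decide the cases listed in Corollary \ref{cor:main}.
\medskip

\noindent A large part of the work is to show that each local graph is a clique extension of a grid. Spectral characterizations of such graphs appear in \cite{GKG,HKR,YAK}. They assume that the whole spectrum is known and that the grid is large, and neither is available here. For $m=q^D$ we use instead an entrywise product of two positive semidefinite matrices (Lemma \ref{lem:schur}).
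\medskip

\noindent Here is the plan. Sections 2 and 3 collect general tools. In Section 4 we define grid vertices. In Section 5 we compute coordinates in the local basis at a grid vertex. In Section 6 we identify $\Gamma$ when all its vertices are grid vertices. We verify this hypothesis for large $m$ in Section 7, and for $m=q^D$ in Sections 8 and 9. Section 9 ends with the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}. Section 10 lists open problems.

\section{Preliminaries}

This section contains one fact about cliques and one about incidence geometry. All graphs are finite and simple. For a set $Y$ of vertices, $\widehat Y$ is its characteristic vector and $\nu(Y)$ is the number of ordered pairs of distinct nonadjacent vertices in $Y$. We write $I$ for an identity matrix and $J$ for an all ones matrix.

\begin{lemma}\label{lem:clique}
Consider a graph with vertex set $Y$, in which any two nonadjacent vertices have at most $\mu$ common neighbors. Let $\omega\geq\mu$ be a real number such that no clique has more than $\omega$ vertices. Then
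\[
\nu(Y)\geq 2(|Y|-\omega)(\omega-\mu).
\]
\end{lemma}
\begin{proof}
We may assume $|Y|>\omega$. Put $s=|Y|-\mu$. The right-hand side is at most $s^2/2$, so we may assume $\nu(Y)<s^2/2$. For two nonadjacent vertices, the numbers of their non-neighbors add up to at least $s$. So the vertices with fewer than $s/2$ non-neighbors form a clique. Extend it to a maximal clique $C$, and put $h=|Y\setminus C|\geq |Y|-\omega$. A vertex outside $C$ has at least $s/2$ non-neighbors, whence $h<s$. Such a vertex has at most $\mu$ neighbors in $C$, and so at least $s-h$ non-neighbors in $C$. Therefore
\[
\nu(Y)\geq hs/2+h(s-h)=s^2/2+(s-h)(h-s/2),
\]
which forces $h<s/2$. Now $\nu(Y)\geq 2h(s-h)\geq 2(|Y|-\omega)(\omega-\mu)$.
\end{proof}

\noindent Consider a partial linear space. A set of points is {\it connected} if its collinearity graph is connected. A {\it subspace} is a connected set that contains every line meeting it in two points. Its {\it dimension} is the least $j$ such that it is generated by a connected set of $j+1$ points. Subspaces of dimension 2 and 3 are called {\it planes} and {\it $3$-spaces}. A plane is a {\it net} if for each of its lines $L$ and each of its points $x\notin L$, exactly one of its lines on $x$ misses $L$.

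\begin{theorem}\label{thm:sprague} {\rm (Sprague \cite{Sprague}.)}
Suppose that a finite connected partial linear space of dimension at least $3$ satisfies:
\begin{enumerate}
\item[\rm (i)] each plane is a net;
\item[\rm (ii)] a nonempty intersection of two subspaces is connected;
\item[\rm (iii)] if two planes in a $3$-space share a point, then they share a second point.
\end{enumerate}
Then it is an attenuated space. In particular, its collinearity graph is a bilinear forms graph.
\end{theorem}

\section{The distance-regular graph $\Gamma$}

We now fix the notation used in all later sections; for background see \cite{BCN}. Let $D\geq 3$ and $q\geq 2$ be integers, and let $m\geq q^D$ be real. Put
\[
[i]=\frac{q^i-1}{q-1},\qquad n=q^D,\qquad r=[D],\qquad N=n-q,\qquad M=m-q.
\]
Let $\Gamma$ be a distance-regular graph with vertex set $X$, distance function $\partial$, and {\it classical parameters} $(D,q,q-1,m-1)$. This means that $\Gamma$ has diameter $D$ and intersection numbers
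\[
c_i=q^{i-1}[i],\qquad\qquad b_i=\frac{(n-q^i)(m-q^i)}{q-1}\qquad\qquad(0\leq i\leq D).
\]
The graph $H_q(D,e)$ has these parameters with $m=q^e$. The valency of $\Gamma$ is $\kappa=r(m-1)$, and
\[
a_1=n+m-q-2,\qquad b_1=NM/(q-1),\qquad c_2=q^2+q.
\]
By \cite[Section~8.4]{BCN} the eigenvalues are $\theta_i=(nmq^{-i}-n-m+1)/(q-1)$ for $0\leq i\leq D$, and $\Gamma$ is formally self-dual. The least eigenvalue is $-r$. We write $\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$. The graph induced on $\Gamma(x)=\Gamma_1(x)$ is the {\it local graph} at $x$.

\begin{lemma}\label{lem:vec}
In a Euclidean space of dimension $\kappa+1$ there are vectors $v_z$ $(z\in X)$ such that $\langle v_y,v_z\rangle=q^{-\partial(y,z)}$ for all $y,z\in X$.
\end{lemma}
\begin{proof}
Let $E$ be the primitive idempotent for $\theta_1$. By formal self-duality, $E$ has rank $\kappa$ and $|X|E$ has $(y,z)$-entry $\theta_{\partial(y,z)}$. So the required Gram matrix is $\bigl((q-1)|X|E+(n+m-1)J\bigr)/(nm)$. It is positive semidefinite of rank $\kappa+1$.
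\end{proof}

\begin{lemma}\label{lem:del} {\rm (See \cite[Proposition~4.4.6]{BCN} and \cite[Section~2]{LK1}.)}
A clique of $\Gamma$ has at most $m$ vertices. If $L$ is a clique of size $m$ and $z$ is a vertex at distance $j$ from $L$, then $j\leq D-1$ and $|L\cap\Gamma_j(z)|=q^j$.
\end{lemma}

\noindent The graph $\Gamma$ is {\it geometric} if some set of cliques of size $m$ covers each edge exactly once.
\medskip

\noindent For $x\in X$ let $B=B(x)$ be the adjacency matrix of the local graph at $x$, plus $I$. Its row sums are $d=n+m-q-1$. The next lemma is the inequality given by the Terwilliger polynomial.

\begin{lemma}\label{lem:terw} {\rm (See \cite[Theorem~4.2, Proposition~4.3]{GK15}.)}
On the orthogonal complement of the all ones vector, every eigenvalue $\theta$ of $B$ satisfies $-q\leq\theta\leq 0$ or $N\leq\theta\leq M$.
\end{lemma}

\noindent The following rank argument is adapted from \cite[Section~4]{LK1}.

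\begin{lemma}\label{lem:rank}
Let $\mathcal K$ be a set of cliques that covers each edge exactly $\lambda\geq 1$ times. Assume that $|K|(|K|-1)>\lambda\kappa$ for all $K\in\mathcal K$. Then for some vertex $x$, all members of $\mathcal K$ on $x$ have size $m$.
\end{lemma}
\begin{proof}
Counting edges gives $|\mathcal K|<|X|$. So some nonzero $f\in\mathbb R^X$ sums to zero on each $K\in\mathcal K$. Let $A$ be the adjacency matrix of $\Gamma$, and let $k_x$ count the members of $\mathcal K$ on $x$. Then
\[
0=\sum_{K\in\mathcal K}\langle f,\widehat K\rangle^2=\lambda f^tAf+\sum_x k_xf_x^2\geq\sum_x(k_x-\lambda r)f_x^2.
\]
Hence $k_x\leq\lambda r$ for some $x$. Since $\sum_{K\ni x}(|K|-1)=\lambda r(m-1)$ and $|K|\leq m$, this $x$ is as required.
\end{proof}

\section{The local graph at a grid vertex}

In this section we fix $x\in X$, and give a condition under which its local graph has the expected form.

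\begin{definition}\rm
We call $x$ a {\it grid vertex} if $\Gamma(x)$ has a partition into {\it rows} of size $m-1$ and a partition into {\it columns} of size $n-1$, such that each row meets each column in $q-1$ vertices, and distinct vertices are adjacent exactly when they share a row or a column. The intersection of a row and a column is a {\it cell}.
\end{definition}

\begin{lemma}\label{lem:rest}
Let $C\subseteq\Gamma(x)$ be a clique of size $m-1$. For $u\in C$ let $R$ be the set of the $N$ neighbors of $u$ in $\Gamma(x)\setminus C$. Assume that $q\geq 3$, or that $C$ belongs to a partition of $\Gamma(x)$ into cliques of size $m-1$. Then $R$ is a clique.
\end{lemma}
\begin{proof}
Put $O=\Gamma(x)\setminus C$, so that $|O|=N(m-1)/(q-1)$. By Lemma \ref{lem:del} each vertex in $O$ has $q-1$ neighbors in $C$. The vector $f=\hat u-\widehat C/(m-1)$ has sum zero, and $Bf=\widehat R-\frac{q-1}{m-1}\widehat O$. With $g=NM/(m-1)$ we find
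\[
f^tBf=0,\qquad f^tB^2f=g,\qquad f^tB^3f=g(N-q+1)-\nu(R).
\]
By Lemma \ref{lem:terw} we have $0\leq f^tB(B+qI)(B-NI)f=g-\nu(R)$. Thus $\nu(R)<N$.

Suppose that $v,v'\in R$ are nonadjacent, with $j$ common neighbors in $R$. Then $\nu(R)\geq 2(N-j-1)$, so $N<2j+2$. Since $x,u$ are common neighbors, $j\leq c_2-2$. For $q\geq 3$ this contradicts $N\geq q^3-q$. For $q=2$ the set $R$ has one vertex in each part other than $C$. The vertex $v'$ has a neighbor in the part of $v$, and vice versa. These are two more common neighbors outside $R$. So $j\leq 2$, which contradicts $N\geq 6$.
\end{proof}

\begin{proposition}\label{prop:grid}
If $\Gamma(x)$ has a partition into cliques of size $m-1$, then $x$ is a grid vertex with these cliques as rows.
\end{proposition}
\begin{proof}
Call the cliques rows. For $u\in\Gamma(x)$ let $R_u$ be the set of neighbors of $u$ in the other rows. By Lemmas \ref{lem:del} and \ref{lem:rest} it is a clique with $q-1$ vertices in each of those rows. For $w\in R_u$ let $P_w$ be the set of the $q-1$ neighbors of $w$ in the row of $u$. If $w,w'\in R_u$ are in different rows, then the clique $R_w$ contains $w'$ and $P_w$, so $P_{w'}=P_w$. Hence $P_w$ does not depend on $w$. Therefore $P_w\cup R_u$ is a clique on $u$ with $q-1$ vertices in every row. This clique contains $R_v$ for each of its vertices $v$, so two such cliques are equal or disjoint. They are the columns.
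\end{proof}

\section{The local basis}

In this section $x$ is a grid vertex, with its rows and columns fixed. We attach an array to suitable vertices $z$, and express distances in terms of these arrays.
\medskip

\noindent For distinct $u,v\in\Gamma(x)$, subtracting from $a_1$ or $c_2$ the number of their common neighbors in $\{x\}\cup\Gamma(x)$ gives
\begin{equation}\label{eq:pairs}
|\Gamma(u)\cap\Gamma(v)\cap\Gamma_2(x)|=
\begin{cases}
0&\text{if $u,v$ share a cell;}\\
N&\text{if $u,v$ share a row only;}\\
M&\text{if $u,v$ share a column only;}\\
q^2-q+1&\text{otherwise.}
\end{cases}
\end{equation}
For $z\in\Gamma_i(x)$ define
\[
O_z^+=\Gamma(x)\cap\Gamma_{i-1}(z),\qquad\qquad U_z=\{u\in\Gamma(x)\mid\partial(u,z)\leq i\}.
\]
Let $\I_z$ (resp. $\J_z$) be the set of rows (resp. columns) that meet $O^+_z$. These rows and columns lie in $U_z$. If $y$ is on a geodesic from $x$ to $z$, then $O^+_y\subseteq O^+_z$. By Lemma \ref{lem:del} each row in $\I_z$ has $q^{i-1}$ vertices in $O_z^+$, so $|\I_z|=[i]$. By the same lemma,
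\begin{equation}\label{eq:other}
\text{each row not in $\I_z$ has exactly $(q-1)[i]$ vertices in $U_z$.}
\end{equation}

\begin{definition}\rm
For $i\geq 1$, a vertex $z\in\Gamma_i(x)$ is {\it tame} if $O^+_z$ has at most one vertex in each cell, and exactly $q^{i-1}$ vertices in each column of $\J_z$.
\end{definition}

\noindent Let $z$ be tame. Then $|\J_z|=[i]$, so by \eqref{eq:other},
\begin{equation}\label{eq:U}
\text{$U_z$ is the union of the rows in $\I_z$ and the columns in $\J_z$.}
\end{equation}
A cell in $\I_z\times\J_z$ is {\it occupied} if it meets $O^+_z$, and {\it empty} otherwise. Each row in $\I_z$ and each column in $\J_z$ has $q^{i-1}$ occupied cells and $[i-1]$ empty cells. Let $O^-_z$ be the union of the empty cells.

\begin{lemma}\label{lem:tame2}
Every vertex in $\Gamma(x)\cup\Gamma_2(x)$ is tame.
\end{lemma}
\begin{proof}
This is clear for $\Gamma(x)$, so let $z\in\Gamma_2(x)$. The condition on cells holds by \eqref{eq:pairs}. Since $r>q+1$, \eqref{eq:other} gives $|\J_z|\leq q+1$. By the Cauchy--Schwarz inequality, at least $(q-1)c_2$ ordered pairs of distinct vertices in $O^+_z$ share a column, with equality only if $z$ is tame. By \eqref{eq:pairs} the number of such pairs, summed over $z$, is $\kappa NM=(q-1)c_2|\Gamma_2(x)|$. So equality holds for every $z$.
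\end{proof}

\noindent For $z\in\Gamma_i(x)$ put $w_z=(q^iv_z-v_x)/\sqrt{q-1}$, with $v_z$ from Lemma \ref{lem:vec}. These vectors lie in the $\kappa$-dimensional space $v_x^\perp$, and
\begin{equation}\label{eq:w}
\langle w_y,w_z\rangle=[\partial(x,y)+\partial(x,z)-\partial(y,z)].
\end{equation}
The next result carries \cite[Lemmas~5.2, 7.4]{TW} over to $\Gamma$. Our sets $O_z^+$, $O_z^-$ correspond to the sets $O_1$, $O_2$ of that paper.

\begin{proposition}\label{prop:basis}
The vectors $w_u$ $(u\in\Gamma(x))$ form a basis for $v_x^\perp$. For tame $z$,
\[
w_z=\sum_{u\in O^+_z}w_u-\sum_{u\in O^-_z}w_u.
\]
\end{proposition}
\begin{proof}
By \eqref{eq:w} the Gram matrix of the $w_u$ is
\begin{equation}\label{eq:gram}
B+qI=B_{\rm row}+B_{\rm col}+(qI-B_{\rm cell}),
\end{equation}
where $B_{\rm row}$, $B_{\rm col}$, $B_{\rm cell}$ are the $(0,1)$-matrices of the three equivalence relations. The first two terms are positive semidefinite. The third is positive definite, because cells have size $q-1$. This proves the first assertion.

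Let $z\in\Gamma_i(x)$ be tame, and put $f_z=\widehat{O^+_z}-\widehat{O^-_z}$. The sum of $f_z$ over a row in $\I_z$ or a column in $\J_z$ is $q^{i-1}-(q-1)[i-1]=1$. The vector $(qI-B_{\rm cell})f_z$ equals $q-1$ on $O_z^+$, equals $-1$ on the rest of the cells in $\I_z\times\J_z$, and vanishes elsewhere. So by \eqref{eq:U}, the vector $(B+qI)f_z$ equals $q+1$ on $O^+_z$, equals $1$ on $U_z\setminus O_z^+$, and vanishes elsewhere. By \eqref{eq:w} these are the numbers $\langle w_z,w_u\rangle$. Hence $f_z$ is the coordinate vector of $w_z$.
\end{proof}

\begin{corollary}\label{cor:dist}
Let $y,z$ be tame. Put $\alpha=|\I_y\cap\I_z|$ and $\beta=|\J_y\cap\J_z|$. Let $\gamma$ count the cells in $(\I_y\cap\I_z)\times(\J_y\cap\J_z)$ on which $O^+_y$ and $O^+_z$ agree. Then
\[
[\partial(x,y)+\partial(x,z)-\partial(y,z)]=\alpha+\beta-\alpha\beta+q\gamma.
\]
\end{corollary}
\begin{proof}
The left-hand side is $f_y^t(B+qI)f_z$. The first two terms of \eqref{eq:gram} contribute $\alpha$ and $\beta$. In the third term, each of the $\alpha\beta$ common cells contributes $q-1$ if $O_y^+$ and $O^+_z$ agree on it, and $-1$ if not.
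\end{proof}

\noindent We will use this formula through the next two lemmas.

\begin{lemma}\label{lem:IJ}
Let $Y\subseteq\Gamma_2(x)$ be a clique. Then $\I_y$ is the same for all $y\in Y$, or $\J_y$ is the same for all $y\in Y$.
\end{lemma}
\begin{proof}
Suppose that $y,z\in Y$ have $\I_y\neq\I_z$ and $\J_y\neq\J_z$. Since $O^+_y\subseteq U_z$, every cell in $(\I_y\setminus\I_z)\times(\J_y\setminus\J_z)$ is empty for $y$. A row or column has only one empty cell, so $\alpha=\beta=q$. Now Corollary \ref{cor:dist} shows that $q$ divides $[3]$, which is false. So any two vertices of $Y$ agree in $\I$ or in $\J$. If two of them differ in $\I$, then each vertex of $Y$ differs in $\I$ from one of these two, and so all agree in $\J$.
\end{proof}

\begin{lemma}\label{lem:restrict}
Let $y,y'\in\Gamma_i(x)$ be adjacent to $z\in\Gamma_{i+1}(x)$, with all three tame. If $\I_y=\I_{y'}$ and $\J_y=\J_{y'}$, then $y=y'$.
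\end{lemma}
\begin{proof}
For the pair $y,z$ we have $\alpha=\beta=[i]$. Since $[2i]=2[i]+(q-1)[i]^2$, Corollary \ref{cor:dist} gives $\gamma=[i]^2$. So $O^+_y$ is the part of $O_z^+$ inside $\I_y\times\J_y$. The same holds for $y'$. Hence $w_y=w_{y'}$ by Proposition \ref{prop:basis}. Therefore $v_y=v_{y'}$ and $y=y'$.
\end{proof}

\section{Recovering the attenuated space}

In this section we assume that every vertex of $\Gamma$ is a grid vertex, and we verify the hypotheses of Theorem \ref{thm:sprague}. Under this assumption each edge lies in exactly two maximal cliques. They have sizes $m$ and $n$, and they meet in $q$ vertices.

\begin{lemma}\label{lem:all}
Let $x\in X$ and $z\in\Gamma_i(x)$ with $i\geq 1$. Then:
\begin{enumerate}
\item[\rm (i)] $z$ is tame with respect to $x$;
\item[\rm (ii)] each $u\in\Gamma(x)\cap\Gamma_i(z)$ has a common neighbor with $x$ in $\Gamma_{i-1}(z)$;
\item[\rm (iii)] any two rows in $\I_z$ have occupied cells in a common column; in particular $O^+_z$ is connected.
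\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) implies (ii) by \eqref{eq:U}, and implies (iii) because $q^{i-1}>[i]/2$. We prove (i) by induction on $i$, the case $i=1$ being clear. Let $i\geq 2$. Two adjacent vertices in $O^+_z$ have a common neighbor in $\Gamma_{i-2}(z)$, by (ii) for $i-1$. This neighbor is in $\Gamma_2(x)$, so by \eqref{eq:pairs} the two vertices are in different cells.

Next let $u\in O^+_z$, and let $K$ consist of $x$ and the column of $u$. Then $\partial(z,K)=i-1$, and we need $|K\cap\Gamma_{i-1}(z)|=q^{i-1}$. For $m=n$ use Lemma \ref{lem:del}. For $m>n$ the set $K\setminus\{u\}$ is a column at $u$, and it misses $\Gamma_{i-2}(z)$. By \eqref{eq:U} at $u$, it has $(q-1)[i-1]=q^{i-1}-1$ vertices in $\Gamma_{i-1}(z)$.
\end{proof}

\noindent Parts (ii), (iii) are the triangulability conditions of Munemasa and Shpectorov; see \cite[Section~2]{GK19}. They let us separate the two kinds of cliques when $m=n$.

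\begin{lemma}\label{lem:geo}
The graph $\Gamma$ is geometric.
\end{lemma}
\begin{proof}
For $m>n$ take all the cliques of size $m$. Let $m=n$. An {\it orientation} at $x$ is a choice of one of the two partitions of $\Gamma(x)$; it selects one maximal clique on each edge at $x$. Orientations at adjacent vertices {\it agree} if they select the same clique on the joining edge. A triangle lies in a maximal clique $K$, and orientations at two of its vertices agree exactly when both or neither select $K$. So agreement is transitive on triangles.

Orient one vertex $z$. Suppose that the vertices within distance $i-1$ of $z$ are oriented, with agreement along all edges. By Lemma \ref{lem:all}(iii), each $x\in\Gamma_i(z)$ has an orientation that agrees with all its neighbors in $\Gamma_{i-1}(z)$. By Lemma \ref{lem:all}(ii), these orientations agree along the edges in $\Gamma_i(z)$. In this way we orient all of $X$. The selected cliques cover each edge once.
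\end{proof}

\noindent Call the cliques just constructed {\it lines}, and the other maximal cliques {\it assemblies}. At each vertex we take the rows from the lines. Fix $x\in X$. If a maximal clique has distance $j$ from $x$, then its vertices in $\Gamma_j(x)$ are {\it near} and the others are {\it far}. Every line has a far vertex, by Lemma \ref{lem:del}. A maximal clique with a far vertex has $q^j$ near vertices, because $x$ is tame with respect to that vertex.

Each of Lemmas \ref{lem:far1}--\ref{lem:far} has a dual, in which lines, rows, $\I$, $m$, $M$ are exchanged with assemblies, columns, $\J$, $n$, $N$. The duals have the same proofs.

\begin{lemma}\label{lem:far1}
For a line $L$ at distance $1$ from $x$, the set $\I_y$ is the same for all $M$ far vertices $y$.
\end{lemma}
\begin{proof}
The near vertices lie in $q$ distinct rows and in one column. If the lemma fails, then by Lemma \ref{lem:IJ} some other column $K$ belongs to $\J_y$ for every far $y$. Let $P$ be the set of the $q(q-1)$ vertices of $K$ in those $q$ rows. Each far vertex has at least $q-1$ neighbors in $P$. Each vertex of $P$ has $q$ neighbors in $L$, one of which is near. Hence $M\leq q(q-1)$, contradicting $M\geq q^3-q$.
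\end{proof}

\noindent A {\it block} is a set $\I_y$ with $y\in\Gamma_2(x)$.

\begin{lemma}\label{lem:block}
Any two rows lie in exactly one block.
\end{lemma}
\begin{proof}
Count the triples $(u,v,y)$ with $u$ in the first row, $v$ in the second, and $y\in\Gamma_2(x)$ adjacent to both. By \eqref{eq:pairs} their number is
\[
(m-1)(q-1)M+(m-1)M(q^2-q+1)=q^2(m-1)M.
\]
So exactly $(m-1)M$ vertices $y\in\Gamma_2(x)$ have both rows in $\I_y$. Since $m-1<2M$, it suffices to show that each block $F$ equals $\I_y$ for at least $M^2$ vertices $y$. Each such $y$ is on $q+1$ lines at distance 1 from $x$, and by Lemma \ref{lem:far1} all their far vertices give $F$. Fix one such line $L$. Each of its $M$ far vertices has at least $q(M-1)$ neighbors outside $L$ that give $F$. A vertex outside $L$ has at most $q$ neighbors in $L$. So at least $M+M(M-1)$ vertices give $F$.
\end{proof}

\noindent A set of rows is {\it closed} if it contains the block on any two of its members. Joining one new row to the members of a closed set by blocks, we see that
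\begin{equation}\label{eq:grow}
|F'|\geq q|F|+1\qquad\text{for closed sets $F\subsetneq F'$.}
\end{equation}

\begin{lemma}\label{lem:closed}
For $z\in X$ the set $\I_z$ is closed.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:all}(iii), two given rows in $\I_z$ contain adjacent vertices $u,v\in O^+_z$. By Lemma \ref{lem:all}(ii) these have a common neighbor $y\in\Gamma_2(x)$ on a geodesic from $x$ to $z$. The block $\I_y\subseteq\I_z$ contains both rows.
\end{proof}

\begin{lemma}\label{lem:far}
For a line $L$, the set $\I_z$ is the same for all far vertices $z$. If $y,y'$ are distinct near vertices and $z$ is far, then $\I_z$ is the smallest closed set containing $\I_y\cup\I_{y'}$.
\end{lemma}
\begin{proof}
We prove the lemma and its dual together, by induction on $j=\partial(x,L)$. The case $j=0$ is clear. For $j\geq 1$ the second assertion implies the first. By Lemma \ref{lem:all}(ii), the vertices $y,y'$ have a common neighbor in $\Gamma_{j-1}(x)$. It is not on $L$, so it is in the assembly on $y,y'$. Thus $y,y'$ are far vertices of that assembly, and $\J_y=\J_{y'}$ by induction. By Lemma \ref{lem:restrict} we get $\I_y\neq\I_{y'}$. These are closed subsets of size $[j]$ in the closed set $\I_z$ of size $[j+1]$. Now apply \eqref{eq:grow}.
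\end{proof}

\noindent We can now describe the subspaces of the partial linear space formed by $X$ and the lines. For a closed set $F$ put $X_F=\{z\in X\mid\I_z\subseteq F\}$.

\begin{proposition}\label{prop:sub}
The subspaces that contain $x$ are exactly the sets $X_F$ with $F$ closed. Each vertex of $X_F$ is on exactly $|F|$ lines of $X_F$.
\end{proposition}
\begin{proof}
The set $X_F$ contains all geodesics from $x$ to its members. So it is connected, and it is a subspace by Lemma \ref{lem:far}. Its lines on $x$ correspond to the rows in $F$.

Let $S$ be any subspace. Let $u,v\in S$ be adjacent, and let $K$ be the assembly on $u,v$. The lines on $u$ cover $K$, and each meets $K$ in $q\geq 2$ vertices. So the lines of $S$ on $u$ determine $S\cap K$ and are determined by it, and their number is $(|S\cap K|-1)/(q-1)$. The same holds at $v$. Since $S$ is connected, it is determined by its lines on one vertex, and it has equally many lines on each vertex.

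It remains to show for $x\in S$ that the set $F$ of rows contained in $S$ is closed. Pick adjacent vertices in two given rows of $F$, and a far vertex $y$ on the line that joins them. Then $y\in S$, and $\I_y$ is the block on the two rows. Suppose that $u\in O^+_y\cap S$ is adjacent to $v\in O^+_y$. The assembly on $u,v$ cannot contain both $x$ and $y$, so the line on $u,v$ contains one of them. Hence $v\in S$. As $O^+_y$ is connected, we get $O^+_y\subseteq S$ and $\I_y\subseteq F$.
\end{proof}

\begin{theorem}\label{thm:recon}
If every vertex of $\Gamma$ is a grid vertex, then $q$ is a prime power, $m=q^e$ for an integer $e$, and $\Gamma\cong H_q(D,e)$.
\end{theorem}
\begin{proof}
We check the conditions in Theorem \ref{thm:sprague}, using Proposition \ref{prop:sub} with various $x$. Condition (ii) holds since $X_F\cap X_{F'}=X_{F\cap F'}$.

The planes on $x$ are the sets $X_F$ with $F$ a block. Such a plane lies within distance 2 of $x$. So a line $L\not\ni x$ of the plane has distance 1 from $x$. It meets exactly $q$ of the $q+1$ lines of the plane on $x$. This gives (i).

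A 3-space is generated by a plane and a neighbor of some vertex $x$ of that plane. So it is $X_F$, where $F$ is the smallest closed set containing a block $\I_y$ and one more row. We claim that $|F|=[3]$. There are $r-q-1$ lines on $y$ at distance 2 from $x$. If $z$ is a far vertex on one of them, then $\I_z\supseteq\I_y$ is closed of size $[3]$, and the line lies in $X_{\I_z}$. This subspace contains exactly $q^2$ of the $r-q-1$ lines. So we obtain $(r-q-1)/q^2$ distinct sets $\I_z$. By \eqref{eq:grow} any two of them meet in $\I_y$, and therefore they cover all $r$ rows. This proves the claim. So at each vertex of a 3-space, its rows and blocks form a projective plane of order $q$. Any two of these blocks meet, which gives (iii).

The dimension is at least 3, since $r>q+1$. So $\Gamma$ is a bilinear forms graph. Comparing $c_2$, the diameter, and the valency gives its parameters.
\end{proof}

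\section{The case of large $m$}

In this section we assume that $q\geq 3$ and $m\geq q^2n$, or that $q=2$ and $m\geq 8n$. A maximal clique of $\Gamma$ is {\it grand} if it has more than $\omega=(n+m+q^2)/2$ vertices. In \cite{Huang,Metsch} cliques of this kind come from the Bose--Laskar argument. We obtain them from Lemma \ref{lem:clique}.

\begin{lemma}\label{lem:grand}
Each edge lies in exactly one grand clique.
\end{lemma}
\begin{proof}
Let $Y$ consist of adjacent vertices $x,u$ and their common neighbors. Then $|Y|+c_2=2\omega$. Two maximal cliques in $Y$ share at most $c_2$ vertices, so they are not both grand.

A vertex in $Y\setminus\{x,u\}$ has as many non-neighbors in $Y$ as it has neighbors in $\Gamma(x)\cap\Gamma_2(u)$. Therefore $\nu(Y)\leq b_1(c_2-1)$. If $Y$ contains no grand clique, then Lemma \ref{lem:clique} with $\mu=c_2$ gives
\[
(N+M-q^2)^2-\frac{2(q^2+q-1)}{q-1}NM\leq 0.
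\]
For $q=2$ the left-hand side is $m^2-8mn+n^2+4(m+n)+24$. For $q=3$ it is $m^2-9mn+n^2+3(m+n)+126$. For $q\geq 4$ it exceeds $M^2-q^2NM$. In each case it is positive, a contradiction.
\end{proof}

\begin{proposition}\label{prop:large}
Every vertex of $\Gamma$ is a grid vertex.
\end{proposition}
\begin{proof}
Call a vertex {\it full} if all grand cliques on it have size $m$. A full vertex is a grid vertex by Proposition \ref{prop:grid}. Since $\omega(\omega-1)>nm>\kappa$, Lemma \ref{lem:rank} provides a full vertex. It suffices to show that each neighbor $u$ of a full vertex $x$ is full.

Let $K$ consist of $x$ and the column of $u$. We claim that each grand clique $L$ on $u$ meets $K$ in $q$ vertices. This is clear if $x\in L$, so assume $x\notin L$. Then $L$ meets the row of $u$ only in $u$, so $L\cap\Gamma(x)\subseteq K$. The set $Y=L\cap\Gamma_2(x)$ is nonempty because $L$ is maximal. By Lemma \ref{lem:tame2} each $y\in Y$ has exactly $q$ neighbors in $K$. Hence $|L\cap K|\leq q$ and
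\[
|Y|>(n+m)/2>(q+1)n.
\]
A vertex outside $L$ has at most $c_2$ neighbors in $L$. Suppose that $\J_y$ is constant on $Y$. Count the edges from $Y$ to a column in $\J_y$ that misses $u$. This gives $q|Y|\leq(n-1)c_2$, a contradiction. So $\I_y$ is constant on $Y$, by Lemma \ref{lem:IJ}. Thus only $q^2-1$ vertices of $K$ can have a neighbor in $Y$. If $|L\cap K|<q$, then each $y\in Y$ is adjacent to one of these that is outside $L$. Then $|Y|\leq(q^2-1)c_2<(q+1)n$, again a contradiction. This proves the claim.

By the claim, $u$ is on at most $(n-1)/(q-1)=r$ grand cliques. They cover the $r(m-1)$ neighbors of $u$, so all have size $m$.
\end{proof}

\section{Cliques in the local graph for $m=n$}

In this section and the next, we assume that $m=n$, $q\geq 3$, and $(q,D)\neq(3,3)$. Fix $x\in X$. In this section all cliques and neighbors are taken in the local graph at $x$. Put
\[
p=n-1,\qquad\qquad \mu=q^2+q-1,\qquad\qquad \rho=N^2/p.
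\]
The local graph has $rp$ vertices, and $d=N+p$. Its cliques have size at most $p$, and two nonadjacent vertices have at most $\mu$ common neighbors. We aim to show that each vertex is in exactly two maximal cliques of size close to $p$.
\medskip

\noindent Define the matrices
\[
Z=NI-B+\frac1r J,\qquad\qquad T=-BZ=B^2-NB-\frac dr J.
\]
The matrix $Z$ vanishes on the eigenspaces of $B$ for $d$ and $N$. By Lemma \ref{lem:terw} all other eigenvalues of $B$ lie between $-q$ and $0$. So the matrices
\begin{equation}\label{eq:psd}
B+qI,\qquad Z,\qquad T,\qquad qZ-T,\qquad qT-B^2Z
\end{equation}
are positive semidefinite. The diagonal entries of $T$ equal $\rho$. For $Y\subseteq\Gamma(x)$ put $\zeta(Y)=\widehat Y^tZ\widehat Y$. Then
\begin{equation}\label{eq:zeta}
\zeta(Y)=\nu(Y)+N|Y|(p-|Y|)/p.
\end{equation}
Fix $u\in\Gamma(x)$, and let $H$ consist of $u$ and its neighbors. For $v\in H$ let $H_v$ consist of $v$ and its neighbors in $H$. Since $\widehat H=B\hat u$, we get from \eqref{eq:psd} and \eqref{eq:zeta} that
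\begin{equation}\label{eq:H}
\zeta(H)\leq q\rho,\qquad\qquad \nu(H)=\zeta(H)+d\rho\leq(d+q)\rho\leq(d-1)N.
\end{equation}
The last inequality is equivalent to $(q-3)n+2\geq 0$.

\begin{lemma}\label{lem:schur}
With sums over $v\in H\setminus\{u\}$, we have
\[
\sum_v(|H_v|-p)\geq 0,\qquad\qquad\sum_v\nu(H_v)<3(q-1)(d-1)N.
\]
\end{lemma}
\begin{proof}
The first sum equals $(d-1)N-\nu(H)$, which is nonnegative by \eqref{eq:H}. Let $\Omega$ be the set of ordered pairs of distinct nonadjacent vertices in $H$. The entrywise product $(B+qI)\circ T$ is positive semidefinite by the Schur product theorem. So $\widehat H^t(B\circ T)\widehat H\geq-qd\rho$, and
\[
\sum_{(w,w')\in\Omega}T_{w,w'}=\widehat H^tT\widehat H-\widehat H^t(B\circ T)\widehat H\leq q\zeta(H)+qd\rho=q\nu(H).
\]
Consequently
\[
\sum_{v\in H}\nu(H_v)\leq\sum_{(w,w')\in\Omega}(B^2)_{w,w'}\leq(d/r+q)\,\nu(H).
\]
Subtract the term $\nu(H_u)=\nu(H)$, and use $d/r<2(q-1)$ and \eqref{eq:H}.
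\end{proof}

\noindent Let $C$ be a largest clique on $u$. Let $C'$ be a largest one among the other maximal cliques on $u$; it exists because $d>p$. Write
\[
|C|=p-\delta,\qquad\quad |C'|=p-\delta',\qquad\quad R=H\setminus C.
\]
Thus $0\leq\delta\leq\delta'$ and $|R|=N+\delta$. We give two inequalities. The first is useful when $\delta$ is large, and the second when $\delta$ is small.

\begin{lemma}\label{lem:A}
Let $0\leq\sigma\leq\tau\leq p-\mu$, with $\sigma\leq\delta$ and $\tau\leq\delta'$. Then
\[
2(p-\mu-\tau)\bigl((p-1-\sigma)\sigma+(N+\sigma)\tau\bigr)<3(q-1)(d-1)N.
\]
\end{lemma}
\begin{proof}
The cliques in $H_v$ have size at most $p-\sigma$ if $v\in C$, and at most $p-\tau$ if $v\in R$. By Lemma \ref{lem:clique} and $\nu(H_v)\geq 0$,
\[
\nu(H_v)\geq 2(p-\mu-\tau)\cdot
\begin{cases}|H_v|-p+\sigma&\text{if $v\in C$;}\\ |H_v|-p+\tau&\text{if $v\in R$.}\end{cases}
\]
Sum over $v\neq u$, and use Lemma \ref{lem:schur} and $|C|\leq p-\sigma$.
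\end{proof}

\begin{lemma}\label{lem:B}
Let $\tau\leq p-\mu$ be an integer such that
\[
2(p-\mu-\tau)(\tau+\delta-q+2)>(N-1)(q+1+3\delta).
\]
Then $R$ contains a clique of size $p-\tau$. In particular $\delta'<\tau$.
\end{lemma}
\begin{proof}
Since $Z$ is positive semidefinite, $\zeta(R)\leq 2\zeta(H)+2\zeta(C)$. By \eqref{eq:zeta} and \eqref{eq:H},
\[
\nu(R)\leq\frac Np\Bigl((q+1)N+\delta(3N+q-1-\delta)\Bigr)\leq(N-1)(q+1+3\delta).
\]
The last step uses $N(3N+q-1)\leq 3(N-1)p$, which is equivalent to $(2q-5)N\geq 3(q-1)$. Two nonadjacent vertices of $R$ have at most $\mu-1$ common neighbors in $R$, because both are adjacent to $u$. If no clique in $R$ had more than $p-\tau-1$ vertices, then Lemma \ref{lem:clique} would contradict our hypothesis. So $R$ has a clique of size $p-\tau$. Adjoining $u$ to it gives $\delta'<\tau$.
\end{proof}

\begin{lemma}\label{lem:two}
We have $\delta'\leq 4q-4$.
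\end{lemma}
\begin{proof}
Put $\tau=4q-3$ and $s=p-\mu-\tau=n-q^2-5q+3$. If $(q,D)=(4,3)$, then $s=31$ and $N=60$. In all other cases $2n\geq 5q^2+22q-15$, that is, $5s\geq 3N$. So always $2s>N$.

If $\delta\leq q-1$, then $2s(3q-1+\delta)>N(q+1+3\delta)$, and Lemma \ref{lem:B} applies. Now suppose that $\delta\geq q$ and $\delta'\geq\tau$. Lemma \ref{lem:A} with $\sigma=q$ gives
\[
2s\bigl((5q-3)n-q^2-2q\bigr)<3(q-1)(d-1)N.
\]
For $(q,D)=(4,3)$ this reads $65968<65880$. In the other cases the left-hand side is at least $\frac65N\cdot 5(q-1)n$, while $d-1<2n$. Either way we have a contradiction.
\end{proof}

\noindent The next estimate is a variant of one in \cite[Section~3]{LK2}.

\begin{lemma}\label{lem:meet}
Let $\ell>\mu$ be an integer. Two distinct maximal cliques of size at least $\ell$ share at most $q+2q\mu/(\ell-\mu+q)$ vertices.
\end{lemma}
\begin{proof}
Let their intersection $P$ have size $j\geq 1$. A vertex in just one of the cliques has at most $\mu$ neighbors in the other; in particular $j\leq\mu$. Form $Y$ by taking $\ell-j$ vertices outside $P$ from each clique. The Cauchy--Schwarz inequality for the form $B+qI$ and the vectors $\widehat P,\widehat Y$ gives
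\[
(j|Y|)^2\leq j(j+q)\cdot|Y|(\ell+\mu+q-2j).
\]
With $|Y|=2(\ell-j)$ this simplifies to $j(\ell-\mu+q)\leq q(\ell+\mu+q)$.
\end{proof}

\noindent A maximal clique in the local graph is {\it large} if its size is at least $n-4q+3$.

\begin{proposition}\label{prop:two}
Each $u\in\Gamma(x)$ is in exactly two large cliques, namely $C$ and $C'$.
\end{proposition}
\begin{proof}
Both are large by Lemma \ref{lem:two}. For $\ell=n-4q+3$ we have $\ell-\mu+q=n-q^2-4q+4\geq 2q^2$. So by Lemma \ref{lem:meet}, two large cliques share at most $2q$ vertices. Three large cliques on $u$ would give $d\geq 3\ell-6q$, that is, $n\leq 17q-10$. This is false.
\end{proof}

\section{More about the case $m=n$}

We keep the assumptions and notation of Section 8. We first find one local graph whose large cliques have size $p$, and then pass to the other local graphs.

\begin{lemma}\label{lem:one}
For some $x\in X$, all large cliques in $\Gamma(x)$ have size $p$.
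\end{lemma}
\begin{proof}
First let $q\geq 4$, and put $\ell=n-4q+3=p(1-4/r)$. By Proposition \ref{prop:two}, the maximal cliques of $\Gamma$ of size at least $\ell+1$ cover each edge twice. If $(q,D)=(4,3)$, then $\ell(\ell+1)=2652>2646=2\kappa$. Otherwise $r\geq 31$, and $\ell^2>2p^2/3\geq 2\kappa$. So Lemma \ref{lem:rank} applies with $\lambda=2$.

Now let $q=3$, so that $n\geq 81$ and $\mu=11$. Take any $x\in X$ and $u\in\Gamma(x)$. If $\delta\geq 4$, then Lemma \ref{lem:A} with $\sigma=\tau=4$ gives $8(n-16)<6(n-3)$, which is false. So $\delta\leq 3$. Since $16(n-18)>13(n-4)$, Lemma \ref{lem:B} applies with $\tau=6$. The resulting clique of $R$ lies in $C'$ by Proposition \ref{prop:two}. Hence
\[
|C|,|C'|\geq n-6,\qquad\quad|H\setminus(C\cup C')|\leq\delta+4\leq 7,\qquad\quad|C\cap C'|\leq 3,
\]
the last by Lemma \ref{lem:meet}. Let $h$ be the number of large cliques in $\Gamma(x)$, and let $W$ be their $\kappa\times h$ incidence matrix. The absolute row sums of $WW^t-B$ are at most $3+7$. So this matrix has norm at most 10.

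Let $g$ be the multiplicity of $N$ as an eigenvalue of $B$. From ${\rm tr}\,B=\kappa$ and ${\rm tr}\,B^2=\kappa d$, the nonpositive eigenvalues of $B$ have sum $N(r-1-g)$ and sum of squares $N^2(2r-1-g)$. Therefore $g\leq 2r-2$. By Weyl's inequalities, $G=W^tW$ has at most $2r-1$ eigenvalues above $10$, and at most one above $n+7$.

For $f\in\mathbb R^h$ we have $f^tGf=\sum_u(f_C+f_{C'})^2$, where $C,C'$ are the large cliques on $u$. The matrix $G'=2\,{\rm diag}(|C|)-G$ has quadratic form $\sum_u(f_C-f_{C'})^2$. It vanishes on the all ones vector, and its other eigenvalues are at least $2(n-6)-(n+7)\geq 62$.

Suppose that $h\geq 2r+1$. Then there is a plane in $\mathbb R^h$ whose unit vectors $f$ satisfy $f^tGf\leq 10$. For such $f$, let $|f|$ be the vector of absolute values. Then
\[
62\Bigl(1-\frac1h\Bigl(\sum_C|f_C|\Bigr)^2\Bigr)\leq|f|^tG'|f|\leq f^tGf\leq 10,
\]
so $\sum_C|f_C|\geq\sqrt{26h/31}$. Let $a,b$ be an orthonormal basis for the plane. The mean of $\sum_C|f_C|$ over its unit circle is
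\[
\frac2\pi\sum_C\sqrt{a_C^2+b_C^2}\leq\frac2\pi\sqrt{2h}.
\]
This is a contradiction, because $8/\pi^2<26/31$. So $h\leq 2r$. The sizes of the large cliques add up to $2rp$, and therefore all equal $p$.
\end{proof}

\begin{lemma}\label{lem:step}
If some $u\in\Gamma(x)$ is in two cliques $C,C'\subseteq\Gamma(x)$ of size $p$, then $x$ is a grid vertex.
\end{lemma}
\begin{proof}
We work in the local graph at $x$. For $w\in C$ let $K_w$ be the large clique on $w$ other than $C$. By Lemma \ref{lem:rest}, $w$ and its $N$ neighbors outside $C$ form a clique. This clique extends to a large one, so $K_w\setminus C$ is the set of these neighbors. Define $K'_v$ for $v\in C'$ in the same way. Since $K_u=C'$, we get $|C\cap C'|=q-1$ and $|C\cup C'|=d$. So the vertices of $C\cap C'$ have no neighbors outside $C\cup C'$. By Lemma \ref{lem:del} there are no edges between $C\setminus C'$ and $C'\setminus C$.

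Let $y\notin C$. We claim that $K_w$ is the same for all $q-1$ neighbors $w$ of $y$ in $C$. If $y\in C'$, then each $K_w$ equals $C'$. Otherwise pick a neighbor $v\in C'$ of $y$. Then $v\notin C$ and $w\notin C'$, so $v,w$ are nonadjacent. Hence $K_w$ is the large clique on $y$ other than $K'_v$. This proves the claim.

By the claim, each $K_w$ has size $N+q-1=p$, and each vertex outside $C$ is in exactly one of these cliques. So is each vertex of $C$, by Proposition \ref{prop:two}. Now apply Proposition \ref{prop:grid}.
\end{proof}

\begin{proposition}\label{prop:square}
Every vertex of $\Gamma$ is a grid vertex.
\end{proposition}
\begin{proof}
A grid vertex exists by Lemmas \ref{lem:one} and \ref{lem:step}. Each edge at a grid vertex lies in two cliques of size $n$. So its other end is a grid vertex, by Lemma \ref{lem:step}. Finally, $\Gamma$ is connected.
\end{proof}

\noindent We now drop the assumptions of Section 8 and assemble the results.

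\begin{proof}[Proof of Theorem \ref{thm:main}]
Case (i) with $q=2$ is \cite[Theorem~1.3]{GK19}. In all other cases every vertex is a grid vertex. This holds by Proposition \ref{prop:square} in case (i), by Proposition \ref{prop:large} in case (ii), and by Proposition \ref{prop:grid} in case (iii). So Theorem \ref{thm:recon} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Take $m=q^e$ in Theorem \ref{thm:main}(i), (ii).
\end{proof}

\section{Directions for future research}

We close with the questions that our method leaves unanswered. By Theorem \ref{thm:main}(iii), a new graph in either of the first two problems would not be geometric.

\begin{problem}\rm
Decide whether $H_q(D,D+1)$ is determined by its intersection array for all $D\geq 3$. For the analogous Grassmann graph $J_q(2D+1,D)$ the answer is negative \cite{DK}.
\end{problem}

\begin{problem}\rm
Decide the same question for $H_2(D,D+2)$ and for $H_3(3,3)$. The latter has intersection array $\{338,288,162;1,12,117\}$.
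\end{problem}

\begin{problem}\rm
Proposition \ref{prop:basis} needs only one grid vertex. Does one grid vertex force $\Gamma$ to be a bilinear forms graph, for every $m\geq q^D$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BI} E. Bannai, T. Ito. {\it Algebraic Combinatorics I: Association Schemes}. Benjamin/Cummings, Menlo Park, 1984.

\bibitem{BCN} A. E. Brouwer, A. M. Cohen, A. Neumaier. {\it Distance-Regular Graphs}. Springer, Berlin, 1989.

\bibitem{Cuypers} H. Cuypers. Two remarks on Huang's characterization of the bilinear forms graphs. {\it European J. Combin.} 13 (1992) 33--37.

\bibitem{DK} E. R. van Dam, J. H. Koolen. A new family of distance-regular graphs with unbounded diameter. {\it Invent. Math.} 162 (2005) 189--193.

\bibitem{DKT} E. R. van Dam, J. H. Koolen, H. Tanaka. Distance-regular graphs. {\it Electron. J. Combin.} (2016) DS22.

\bibitem{GK15} A. L. Gavrilyuk, J. H. Koolen. The Terwilliger polynomial of a $Q$-polynomial distance-regular graph and its application to pseudo-partition graphs. {\it Linear Algebra Appl.} 466 (2015) 117--140.

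\bibitem{GK19} A. L. Gavrilyuk, J. H. Koolen. A characterization of the graphs of bilinear $(d\times d)$-forms over $\mathbb F_2$. {\it Combinatorica} 39 (2019) 289--321; arXiv:1511.09435.

\bibitem{GKG} A. L. Gavrilyuk, J. H. Koolen. On a characterization of the Grassmann graphs. arXiv:1806.02652.

\bibitem{GV} A. L. Gavrilyuk, J. Vidali. On local spectra of classical distance-regular graphs with $b=2$. arXiv:2611.02986.

\bibitem{HKR} S. Hayat, J. H. Koolen, M. Riaz. A spectral characterization of the $s$-clique extension of the square grid graphs. arXiv:1806.03593.

\bibitem{Huang} T. Huang. A characterization of the association schemes of bilinear forms. {\it European J. Combin.} 8 (1987) 159--173.

\bibitem{LK1} C. Lv, J. H. Koolen. Bounding the parameter $\beta$ of a distance-regular graph with classical parameters. arXiv:2410.22994.

\bibitem{LK2} C. Lv, J. H. Koolen. On the characterization of geometric distance-regular graphs. arXiv:2601.10330.

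\bibitem{Metsch} K. Metsch. On a characterization of bilinear forms graphs. {\it European J. Combin.} 20 (1999) 293--306.

\bibitem{Sprague} A. P. Sprague. Incidence structures whose planes are nets. {\it European J. Combin.} 2 (1981) 193--204.

\bibitem{TW} P. Terwilliger, J. Williford. Strengthening the balanced set condition for the distance-regular graph of the bilinear forms. arXiv:2601.19163.

\bibitem{YAK} Q. Yang, A. Abiad, J. H. Koolen. An application of Hoffman graphs for spectral characterizations of graphs. arXiv:1608.08800.

\end{thebibliography}

\end{document}
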